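\documentclass[12pt]{amsart}
\newcommand{\ad}{\operatorname{ad}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{crl}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}

\begin{document}
\title[Representations of vector product $n$-Lie algebras]
{Representations of vector product $n$-Lie algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V_n$ be the complex vector product $n$-Lie algebra. By a theorem
of Dzhumadil'daev, its finite-dimensional modules are completely
reducible, and for $n\ge 3$ the irreducible ones are the
$so_{n+1}$-modules with highest weights $(t,0,\ldots,0)$. We prove this
without enveloping algebra relations, branching rules or induction
on~$n$. The listed modules occur inside a Jacobian algebra. All others
are excluded by computing one commutator of inner derivations in two
ways.
\end{abstract}

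\maketitle

\section{Introduction}

All vector spaces are complex. Let $A$ be a space with a skew-symmetric
$n$-linear product $[a_1,\ldots,a_n]$, and let
$\ad\{a_1,\ldots,a_{n-1}\}$ be the operator
$b\mapsto[a_1,\ldots,a_{n-1},b]$. Following Filippov \cite{F1}, one
says that $A$ is an {\it $n$-Lie algebra} when every such operator $D$
is a {\it derivation}, that is, obeys the Leibniz rule
\begin{equation}\label{leibniz}
D[b_1,\ldots,b_n]=\sum_{i=1}^n[b_1,\ldots,Db_i,\ldots,b_n].
\end{equation}

{\bf Example.} The {\it vector product algebra} $V_n$ has a basis
$e_1,\ldots,e_{n+1}$ with
$[e_1,\ldots,\hat{e_i},\ldots,e_{n+1}]=(-1)^ie_i$, where the hat marks
an omitted argument. It is $n$-Lie, and $\ad$ identifies
$\wedge^{n-1}V_n$ with $so_{n+1}$ \cite{F1}. Both facts are reproved
in Section~\ref{sec3}.

Every $n$-Lie module over $V_n$ is a module over $so_{n+1}$. An
$so_{n+1}$-module {\it can be prolonged} to $V_n$ if it arises in this
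way. For $n>3$ let $\pi_1$ be the first fundamental weight of
$so_{n+1}$, the highest weight of ${\bf C}^{n+1}$. For
$so_4\cong sl_2\oplus sl_2$ let $M_{t,r}$ be the tensor product of the
irreducible $sl_2$-modules with highest weights $t$ and $r$. We give a
short proof of the following result.

\begin{thm}[Dzhumadil'daev \cite{D}]\label{main}
\

{\rm i)} For $n\ge2$, all finite-dimensional $n$-Lie modules over $V_n$
are completely reducible.

{\rm ii)} The $so_4$-module $M_{t,r}$ can be prolonged to $V_3$ exactly
when $t=r$.

{\rm iii)} For $n>3$, a finite-dimensional irreducible
$so_{n+1}$-module can be prolonged to $V_n$ exactly when its highest
weight is $t\pi_1$ with $t$ a nonnegative integer.
\end{thm}

The proof in \cite{D} first converts the module axioms into the
relations $e_{ij}e_{sk}+e_{is}e_{kj}+e_{ik}e_{js}=0$ among the standard
generators of $so_{n+1}$. It checks these on several types of
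monomials, treats $so_4$ with Casimir elements, and excludes the
remaining weights by induction on $n$, using the branching rules for
$so_n\subset so_{n+1}$. B\u alibanu and van de Leur \cite{BL} start
from the same relations and test them on highest weight modules,
including infinite-dimensional ones. The journal version of \cite{D}
reports that similar results appear in a preprint of Kasymov and
Kuz'min \cite{KK}, which we have not seen.

Here the relations are neither derived nor verified. To exclude a
weight, we insert the highest vector of the module {\it as an argument
of an inner derivation} $D$. For a Cartan element $h_1$, the Leibniz
rule for $h_1$ gives $[h_1,D]=(\lambda_1+1)D$, while the Leibniz rule
for $D$ gives $[h_1,D]=0$. Hence $D=0$, which forces the second
coordinate of the highest weight $\lambda$ to vanish
(Lemma~\ref{only}). To construct the remaining modules, we find them
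inside a larger $n$-Lie algebra, where the module axioms hold
automatically (Lemma~\ref{exist}). Both arguments are the same for all
$n\ge3$. From representation theory they use only Weyl's theorem and
the theorem of the highest weight.

Looking at a highest vector is the approach of \cite{BL}, and
homogeneous polynomials are used in \cite{D}. The larger algebra is
also known. It is the Jacobian algebra \cite{N,F1,F2,T} with one
argument fixed, familiar as the Nambu bracket of the sphere (see, for
example, \cite{DSS}). We include the standard proof of its Leibniz rule.

\section{Derivations and $n$-Lie modules}

Let $A$ be an $n$-Lie algebra. If $b_n$ is treated as a variable, the
rule (\ref{leibniz}) for a derivation $D$ becomes
\begin{equation}\label{comm}
[D,\ad\{b_1,\ldots,b_{n-1}\}]
=\sum_{i=1}^{n-1}\ad\{b_1,\ldots,Db_i,\ldots,b_{n-1}\}.
\end{equation}
Give $L(A)=\wedge^{n-1}A$ the product
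$$[x,\,b_1\wedge\cdots\wedge b_{n-1}]
=\sum_{i=1}^{n-1}b_1\wedge\cdots\wedge(\ad x)b_i\wedge\cdots\wedge
b_{n-1}.$$
By (\ref{comm}), $\ad$ takes this product to the commutator of
operators.

Let $M$ be a space with a linear map
$\rho:L(A)\to\operatorname{End}M$. Extend the product of $A$ to a
skew-symmetric product on $A\oplus M$ by putting
$$[a_1,\ldots,a_{n-1},m]=\rho(a_1\wedge\cdots\wedge a_{n-1})m$$
and declaring products with two or more arguments in $M$ to be zero.
Then $M$ is an {\it $n$-Lie module} over $A$ if $A\oplus M$ is an
$n$-Lie algebra. Its {\it submodules} are the subspaces invariant under
$\rho(L(A))$.

This is the notion used in \cite{D}. Indeed, the Leibniz rule on
$A\oplus M$ has $2n-1$ arguments. If none lies in $M$, it is the rule
in $A$. If two or more lie in $M$, all its terms vanish. If exactly one
lies in $M$, then, according as that argument is one of the $b_i$ or
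belongs to $D$, the rule says that $\rho([x,y])=[\rho(x),\rho(y)]$ or
that
$$\rho([b_1,\ldots,b_n]\wedge z)=\sum_{i=1}^n(-1)^{n+i}
\rho(b_1\wedge\cdots\hat{b_i}\cdots\wedge b_n)\,\rho(b_i\wedge z)$$
for $z\in\wedge^{n-2}A$. These are the conditions for prolongation in
\cite[\S2]{D}. We shall work in $A\oplus M$ and make no further use of
the last formula.

\begin{prp}\label{sub}
Let $A$ be a subalgebra of an $n$-Lie algebra $B$. Every subspace
$M\subseteq B$ with $[A,\ldots,A,M]\subseteq M$ is an $n$-Lie module
over $A$.
\end{prp}

{\bf Proof.} On the external direct sum $A\oplus M$, only the instances
of the Leibniz rule with exactly one argument in $M$ need checking.
Each is an instance of the rule in $B$. $\square$

\medskip

In particular, a submodule of an $n$-Lie module is an $n$-Lie module.

\section{The algebra $V_n$ and its modules}\label{sec3}

Write $V=V_n$ and equip it with the bilinear form
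$(e_i,e_j)=\delta_{ij}$, so that $so_{n+1}=so(V)$. Let
$k=\lfloor(n+1)/2\rfloor$. Choose a second basis of $V$, consisting of
$u_{\pm1},\ldots,u_{\pm k}$ and, if $n$ is even, $u_0$, such that
$(u_i,u_j)=\delta_{i,-j}$. For $1\le i\le k$ let $h_i\in so(V)$ send
$u_{\pm i}$ to $\pm u_{\pm i}$ and kill the other $u_j$.

The $h_i$ form a basis of a Cartan subalgebra. Let $\varepsilon_i$ be
the dual basis, and write weights as
$\lambda=\sum\lambda_i\varepsilon_i$. The positive roots are
$\varepsilon_i\pm\varepsilon_j$ for $i<j$ and, if $n$ is even, the
$\varepsilon_i$. A {\it highest vector} is a nonzero weight vector
killed by all positive root vectors. For example, $u_1\in V$ is a
highest vector of weight $\varepsilon_1$. We use the following textbook
facts on finite-dimensional $so_{n+1}$-modules
\cite[Lectures 14, 18, 19 and Appendix C]{FH}.

\begin{itemize}
\item[(W)] For $n\ge2$ the algebra $so_{n+1}$ is semisimple, so these
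modules are completely reducible.
\item[(H)] Let $n\ge3$. A highest vector generates an irreducible
submodule. An irreducible module has a highest vector, unique up to a
scalar, and is determined by its weight $\lambda$. The $\lambda_i$ lie
all in ${\bf Z}$ or all in $\frac12+{\bf Z}$, they satisfy
$\lambda_1\ge\cdots\ge\lambda_{k-1}\ge|\lambda_k|$, and $\lambda_1$ is
the largest eigenvalue of $h_1$ on the module.
\end{itemize}

\begin{lm}\label{so}
The map $\ad:L(V)\to so(V)$ is an isomorphism of Lie algebras. For
$1\le i\le k$ it sends the exterior product of all $u_j$ with
$j\ne\pm i$ to a nonzero multiple of $h_i$.
\end{lm}

{\bf Proof.} The multiplication table of $V$ says that
$$(a,[a_1,\ldots,a_{n-1},b])=-\det(a,a_1,\ldots,a_{n-1},b).$$
Since the pairing $\wedge^{n-1}V\times\wedge^2V\to\wedge^{n+1}V$ is
nondegenerate, $\ad$ maps $L(V)$ bijectively onto the operators $T$ for
which $(a,Tb)$ is skew-symmetric, that is, onto $so(V)$. It preserves
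products by (\ref{comm}).

The image of the stated exterior product is nonzero and kills each of
its factors. It is therefore a skew-symmetric operator of their
orthogonal complement $\langle u_i,u_{-i}\rangle$, extended by zero,
and so is a multiple of $h_i$. $\square$

\medskip

We identify $L(V)$ with $so(V)$. If $M$ is an $n$-Lie module, then
$so(V)$ acts on $V\oplus M$ through $\ad$, hence by derivations.

\begin{lm}\label{only}
Let $n\ge3$. If a finite-dimensional irreducible $so_{n+1}$-module $M$
with highest weight $\lambda$ can be prolonged to $V$, then
$\lambda_2=0$.
\end{lm}

{\bf Proof.} Let $w$ stand for the list of the $n-3$ vectors $u_j$ with
$j\ne\pm1,\pm2$ (empty if $n=3$). By Lemma~\ref{so}, on $V\oplus M$ we
have
$$h_1=c_1\ad\{w,u_2,u_{-2}\},\qquad h_2=c_2\ad\{w,u_1,u_{-1}\}$$
with scalars $c_1,c_2$. Take a highest vector $m\in M$ and consider the
derivation
$$D=\ad\{w,u_1,m\}$$
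of $V\oplus M$. The derivation $h_1$ kills the entries of $w$, fixes
$u_1$ and multiplies $m$ by $\lambda_1$. So (\ref{comm}), applied to
$h_1$, gives
$$[h_1,D]=(\lambda_1+1)D.$$

Since $h_1u_{\pm2}=0$, it follows that
$h_1Du_{\pm2}=(\lambda_1+1)Du_{\pm2}$. But $Du_{\pm2}$ lies in $M$,
where $\lambda_1+1$ is not an eigenvalue of $h_1$. Hence $Du_{\pm2}=0$.
By skew-symmetry, $D$ also kills the entries of $w$. Thus $D$ kills
every argument of $\ad\{w,u_2,u_{-2}\}$, and (\ref{comm}), applied to
$D$, gives
$$[D,h_1]=0.$$

As $\lambda_1\ge0$, the two formulas force $D=0$. Therefore
$$\lambda_2m=h_2m=c_2[w,u_1,u_{-1},m]=-c_2Du_{-1}=0.\qquad\square$$

\begin{lm}\label{exist}
Let $n\ge3$. For every integer $t\ge0$, the irreducible
$so_{n+1}$-module with highest weight $t\varepsilon_1$ can be prolonged
to $V$.
\end{lm}

{\bf Proof.} Put $P={\bf C}[x_1,\ldots,x_{n+1}]$,
$q=-\frac12\sum x_i^2$ and $\Omega=dx_1\wedge\cdots\wedge dx_{n+1}$.
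Define a skew-symmetric product on $P$ by
\begin{equation}\label{jac}
[g_1,\ldots,g_n]\,\Omega=dq\wedge dg_1\wedge\cdots\wedge dg_n.
\end{equation}
The operator $X=\ad\{f_1,\ldots,f_{n-1}\}$ is a vector field with
$Xq=0$. Comparing (\ref{jac}) with the identity
$(Xg)\,\Omega=dg\wedge\iota_X\Omega$, we get
$$\iota_X\Omega=(-1)^n\,dq\wedge df_1\wedge\cdots\wedge df_{n-1}.$$
This form is closed, so the Lie derivative
${\mathcal L}_X\Omega=d\iota_X\Omega$ vanishes. Applying
${\mathcal L}_X$ to (\ref{jac}) now yields the rule (\ref{leibniz}) for
$X$. Thus $P$ is an $n$-Lie algebra.

By (\ref{jac}), $[x_1,\ldots,\hat{x_i},\ldots,x_{n+1}]=(-1)^ix_i$, so
$e_i\mapsto x_i$ identifies $V$ with the subalgebra of linear forms.
The elements of $L(V)=so(V)$ act on $P$ by vector fields extending
their action on $V$. Hence the forms of degree $t$ make up the usual
$so(V)$-module $S^tV$, in which $u_1^t$ is a highest vector of weight
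$t\varepsilon_1$. The $so(V)$-submodule it generates is irreducible by
(H), and is an $n$-Lie module by Proposition~\ref{sub}. $\square$

\medskip

{\bf Proof of Theorem \ref{main}.}

i) By Lemma~\ref{so}, an $n$-Lie module over $V$ is an
$so_{n+1}$-module with the same submodules. Apply (W).

ii) and iii) By (H), a highest weight $\lambda$ has $\lambda_2=0$ if
and only if $\lambda=t\varepsilon_1$ for an integer $t\ge0$. By
Lemmas~\ref{only} and~\ref{exist}, these are exactly the highest
weights of the irreducible modules that can be prolonged. If $n>3$,
then $\varepsilon_1=\pi_1$, which gives iii). If $n=3$, the two copies
of $sl_2$ have coroots $h_1+h_2$ and $h_1-h_2$. For $M_{t,r}$ we thus
have $\{t,r\}=\{\lambda_1+\lambda_2,\lambda_1-\lambda_2\}$, and
$\lambda_2=0$ means $t=r$. $\square$

\medskip

{\bf Remark.} The vector $u_1^t$ is a harmonic polynomial, because
$(u_1,u_1)=0$. The harmonic forms of degree $t$ make up an irreducible
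$so_{n+1}$-module of dimension $\binom{n+t}{n}-\binom{n+t-2}{n}$
\cite[\S5.6]{GW}, so this is the module of Lemma~\ref{exist}. Its
dimension equals $\frac{n+2t-1}{n+t-1}\binom{n+t-1}{t}$, the formula
given in \cite{D}.

\end{document}
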